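\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Unitary}[1]{\mathbb{U}(#1)}
\newcommand{\SUnitary}[1]{\mathbb{SU}(#1)}
\newcommand{\SOrthogonal}[1]{\mathbb{SO}(#1)}

\allowdisplaybreaks[3]

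\title{A Bakry--\'Emery criterion for the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The Ricci tensor of $\Unitary{N}$ vanishes along the center, so the
  Bakry--\'Emery criterion does not apply to Gibbs measures on
  products of unitary groups.  We show that its conclusion holds
  anyway: every potential whose Hessian is bounded below by $-N/4$
  gives a logarithmic Sobolev inequality with constant $O(1/N)$,
  whatever the number of factors.  We also prove a logarithmic Sobolev
  inequality for $\Unitary{N}$ lattice Yang--Mills theory in the
  't~Hooft regime, uniformly in the volume and the boundary
  conditions, on the whole range of couplings where the
  Bakry--\'Emery argument of Shen, Zhu and Zhu gives one for
  $\SUnitary{N}$.
\end{abstract}

\maketitle

\section{Introduction}

Probability measures of the form
\[
d\mu_V = Z^{-1} e^{-V(U)} \prod_{e \in E} dU_e,
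\qquad U = (U_e)_{e \in E},
\]
where $E$ is a finite set and $dU_e$ is Haar measure on a compact
matrix group, arise as multi-matrix models and as lattice gauge
theories.  For $\SUnitary{N}$ there is a simple way to study them.
The Ricci curvature of that group in the Hilbert--Schmidt metric is
$N/2$, so if $\Hess V \ge -\kappa N$ with $\kappa < 1/2$, the
criterion of Bakry and \'Emery \cite{BaEm} gives a logarithmic Sobolev
inequality with a constant of order $1/N$ which does not depend on
$E$.  For $\Unitary{N}$ the curvature is zero along the center, and
the criterion gives nothing for any $V$.  This is a familiar obstacle
in random matrix theory, where it is usually avoided by a detour
through $\SUnitary{N}$ (see e.g.\ \cite{HiPeUe, AGZ}).  It is also the
reason that the strong coupling results of Shen, Zhu and Zhu
\cite{SZZ} for lattice Yang--Mills theory do not cover $\Unitary{N}$.

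This paper removes the obstacle.  We show in Corollary
\ref{T:quarter} that on $\Unitary{N}^E$, for every $N$ and every $E$,
\begin{equation}\label{E:intro-general}
  \Hess V \ge -\frac{N}{4}
  \quad \Longrightarrow \quad
  \Ent_{\mu_V}(f^2) \le 2 \cdot \frac{110}{N} \int \abs{\nabla f}^2 \, d\mu_V
\end{equation}
(see Section \ref{S:decomposition} for the definitions).  No locality
or symmetry of $V$ is assumed, and no upper bound on its Hessian.
Theorem \ref{T:main} allows every $\kappa < 1/2$, as for
$\SUnitary{N}$, if the second derivative of $V$ along the center of
each single factor is not too large.  The Wilson action has this
property, and Theorem \ref{T:YM} shows that the $\Unitary{N}$ lattice
Yang--Mills measure in dimension $d$ at 't~Hooft coupling $\beta$
satisfies a logarithmic Sobolev inequality with constant
\begin{equation}\label{E:intro-YM}
  \frac{30}{N \bigl(1 - 16(d-1)\abs{\beta}\bigr)^2}
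  \qquad \text{whenever} \qquad
  \abs{\beta} < \frac{1}{16(d-1)},
\end{equation}
in every finite volume and with all boundary conditions.  Corollary
\ref{T:YM-consequences} deduces Gaussian concentration of Wilson loops
at scale $1/N$, and a mixing time for the Langevin dynamics which is
logarithmic in the volume.

Both appearances of $N$ in \eqref{E:intro-general} have the right
order.  The constant is at least $1/N$ already for $V = 0$, and
Proposition \ref{T:optimality} shows that no constant independent of
$E$ exists if $N/4$ is replaced by $\kappa N$ with $\kappa > 1$.  We
do not know where between $1/4$ and $1$ the exact threshold for
general potentials lies.

The case $V = 0$ of \eqref{E:intro-general} is due to E.\ and M.\
Meckes \cite{MM}, who obtained the constant $6/N$ by writing a Haar
unitary matrix as a special unitary matrix times an independent phase
from an arc of length $2\pi/N$.  A potential destroys this
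independence, and the usual perturbation lemma \cite{HoSt} then costs
the exponential of the oscillation of $V$, which can be of order $N^2
\abs{E}$.  The range in \eqref{E:intro-YM} is the one obtained for
$\SUnitary{N}$ in \cite{SZZ}.  The closest earlier work on the
$\Unitary{N}$ theory is that of Nissim \cite{Nissim}, who viewed it as
an $\SUnitary{N}$ model in a random $\Unitary{1}$ environment.  Using
a cluster expansion together with Langevin dynamics, he proved a mass
gap, uniqueness of the infinite volume limit and the large $N$ limit
for small $\beta$ independent of $N$.  As far as we know, the
logarithmic Sobolev inequality of \cite{SZZ} has had no counterpart
for $\Unitary{N}$.  Classical high temperature criteria (cf.\
\cite{StZe}) do not supply one in this regime, because each plaquette
contributes a term of size $N^2 \abs{\beta}$ to the action.  For
related results, see \cite{CNS} on the area law and \cite{PiSh} on the
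$\SUnitary{N}$ theory in two dimensions.

The proof combines the covering of $\Unitary{N}$ used in \cite{MM}
with two observations: the missing curvature can be borrowed from an
auxiliary Gaussian variable, and the determinants $\det U_e$ form a
spin system on a product of short circles, to which the lower bound on
the Hessian passes without loss.  In Section \ref{S:decomposition} we
write $\mu_V$ as a mixture of positively curved measures on the
covering space.  Auxiliary Gaussian variables were used in a similar
way for spin systems by Bauerschmidt and Bodineau \cite{BaBo}.
Section \ref{S:determinants} treats the determinants, and with them
the mixing measure.  In Section \ref{S:LSI} the two are combined by a
two-scale argument of the type found in \cite{GOVW}.  Section
\ref{S:YM} contains the applications, and Section
\ref{S:other_groups} extends the criterion to other groups and spaces.
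The appendix proves the inequality on the torus which is needed for
the determinants.

\section{A decomposition into positively curved measures}
\label{S:decomposition}

Let $\mu$ be a probability measure on a Riemannian manifold.  For $h
\ge 0$, write
\[
\Ent_\mu(h) = \int h \log h \, d\mu
- \left(\int h \, d\mu\right) \log \left(\int h \, d\mu\right).
\]
We say that $\mu$ satisfies a logarithmic Sobolev inequality (LSI)
with constant $C$ if
\[
\Ent_\mu(f^2) \le 2C \int \abs{\nabla f}^2 \, d\mu
\]
for all bounded smooth $f$ with bounded gradient.  The inequality then
extends to Lipschitz functions.  We use the following standard facts,
which can be found in \cite[Chapter 5]{BGL}.

\begin{prop}\label{T:standard}
  \begin{enumerate}
  \item \textup{(Bakry--\'Emery.)} If $\mu$ has a smooth density
    $e^{-\Psi}$ on a complete connected manifold and $\Ric + \Hess
    \Psi \ge \rho > 0$, then $\mu$ satisfies an LSI with constant
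    $1/\rho$.
  \item \textup{(Herbst.)} If $\mu$ satisfies an LSI with constant
    $C$, and $h$ is $L$-Lipschitz with mean $0$, then $\log \int
    e^{th} \, d\mu \le C L^2 t^2/2$ for all $t \in \R$.  In particular
    $\var_\mu(h) \le CL^2$.
  \item \textup{(Tensorization.)} If $\mu_i$ satisfies an LSI with
    constant $C_i$ for $i = 1, 2$, then
    \[
    \Ent_{\mu_1 \otimes \mu_2}(f^2) \le 2 \int \bigl(C_1
    \abs{\nabla_1 f}^2 + C_2 \abs{\nabla_2 f}^2\bigr) \,
    d(\mu_1 \otimes \mu_2).
    \]
  \end{enumerate}
\end{prop}

\medskip

From now on $M = \Unitary{N}^E$.  A tangent vector is a family $X =
(X_e)_{e \in E}$ of skew-Hermitian matrices, with $\abs{X}^2 = \sum_e
\norm{X_e}_{HS}^2$, and the geodesics are the curves $t \mapsto
(e^{tX_e} U_e)_{e \in E}$.  In this section and the next, $V : M \to
\R$ is a smooth function such that
\begin{equation}\label{E:hypothesis}
  \Hess V(X, X) = \frac{d^2}{dt^2}\bigg\vert_{t=0}
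  V\bigl((e^{tX_e} U_e)_{e \in E}\bigr) \ge -\kappa N \abs{X}^2
\end{equation}
for all $U$ and $X$.  We abbreviate this as $\Hess V \ge -\kappa N$,
and we assume that
\[
0 \le \kappa < \tfrac{1}{2}, \qquad \delta := \tfrac{1}{2} - \kappa.
\]

Let $K = \SUnitary{N}^E$, with Haar probability measure $dS$.  Its
Ricci tensor is $N/2$ times the metric \cite[Section 4.4]{AGZ}.  (For
$N = 1$, $K$ is a point and all statements about it are vacuous.)
Give $\widetilde{M} = \R^E \times K$ the product metric in which a
tangent vector $(a, X)$ has squared length $N^{-1}\abs{a}^2 +
\abs{X}^2$, and define
\[
\Phi : \widetilde{M} \to M, \qquad
\Phi(\theta, S) = \bigl(e^{i\theta_e/N} S_e\bigr)_{e \in E}.
\]
Thus $\det \Phi(\theta, S)_e = e^{i\theta_e}$.  For a function $h$ on
$M$ we write $\widetilde{h} = h \circ \Phi$.  Let $Q = [0, 2\pi)^E$
and $\T^E = (\R/2\pi\Z)^E$.  Functions on $\T^E$ are identified with
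periodic functions on $\R^E$, and their derivatives always refer to
the standard Euclidean metric.  The second part of the next lemma is
\cite[Lemma 16]{MM}, applied in each factor.

\begin{lemma}\label{T:covering}
  \begin{enumerate}
  \item The map $\Phi$ is a local isometry.
  \item It sends the uniform probability measure on $Q \times K$ to
    Haar measure on $M$.
  \item For every continuous $h$ on $M$, the function $\theta \mapsto
    \int_K \widetilde{h}(\theta, S) \, dS$ is periodic.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The matrix $iI/N$ is orthogonal to the traceless matrices and has
  squared norm $1/N$, which gives (1).  The restriction of $\Phi$ to
  $Q \times K$ is a bijection onto $M$, so (2) follows from (1).  For
  (3), note that adding $2\pi$ to $\theta_e$ has the same effect on
  $\Phi$ as multiplying $S_e$ by $e^{2\pi i/N} I \in \SUnitary{N}$,
  and that the latter operation preserves $dS$.
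\end{proof}

\medskip

Add a constant to $V$ so that $\int_Q \int_K e^{-\widetilde{V}} \, dS
\, d\theta = 1$.  For continuous $h$ on $M$, put
\[
A_h(\theta) = \int_K \widetilde{h}(\theta, S) \,
e^{-\widetilde{V}(\theta, S)} \, dS.
\]
By Lemma \ref{T:covering}, $A_h$ is periodic and $\int h \, d\mu_V =
\int_Q A_h \, d\theta$.  In particular, the joint law of the arguments
of the determinants $\det U_e$ is the measure
\[
d\sigma = e^{-W(\theta)} \, d\theta \quad \text{on } \T^E,
\qquad W := -\log A_1.
\]
Let $\gamma(x) = (4\pi)^{-\abs{E}/2} e^{-\abs{x}^2/4}$ be the Gaussian
density on $\R^E$ with covariance $2I$, and let $z = \gamma * A_1$.
Define probability measures
\[
d\nu = z(y) \, dy \quad \text{on } \T^E,
\qquad
d\mu^y = \frac{\gamma(\theta - y)}{z(y)} \,
e^{-\widetilde{V}(\theta, S)} \, d\theta \, dS
\quad \text{on } \widetilde{M} \quad (y \in \R^E).
\]
The measures $\mu^y$ live on the whole covering space, where the
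Gaussian factor is log-concave.

\begin{prop}\label{T:mixture}
  For every continuous $h$ on $M$, the function $y \mapsto \int
  \widetilde{h} \, d\mu^y$ is smooth and periodic, and
  \begin{equation}\label{E:mixture}
    \int_M h \, d\mu_V
    = \int_{\T^E} \left(\int \widetilde{h} \, d\mu^y\right) d\nu(y).
  \end{equation}
  Each $\mu^y$ satisfies an LSI with constant $1/(\delta N)$.
\end{prop}

\begin{proof}
  We have $\int \widetilde{h} \, d\mu^y = (\gamma * A_h)(y)/z(y)$,
  which is smooth and periodic.  Convolution with $\gamma$ preserves
  the integral of a periodic function over $Q$, and this gives
  \eqref{E:mixture}.

  Up to a constant, the potential of $\mu^y$ is $\Psi = \widetilde{V}
  + \frac{1}{4}\abs{\theta - y}^2$.  For a tangent vector $\xi = (a,
  X)$, the Ricci tensor contributes $\frac{N}{2}\abs{X}^2$ and the
  quadratic term contributes $\frac{1}{2}\abs{a}^2$.  Their sum is
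  $\frac{N}{2}\abs{\xi}^2$.  Since $\Phi$ is a local isometry,
  \eqref{E:hypothesis} also holds for $\widetilde{V}$, and so
  \[
  (\Ric + \Hess \Psi)(\xi, \xi)
  \ge \frac{N}{2}\abs{\xi}^2 - \kappa N \abs{\xi}^2
  = \delta N \abs{\xi}^2.
  \]
  Now apply Proposition \ref{T:standard}(1).
\end{proof}

\medskip

The parameter $y$ enters $\mu^y$ only through a linear function of
$\theta$.  The dependence on $y$ can therefore be controlled without
any further bound on the derivatives of $V$.

\begin{lemma}\label{T:variation}
  Let $f$ be a smooth function on $M$, not identically zero, and let
  $F(y) = \int \widetilde{f}^2 \, d\mu^y$.  Then
  \[
  \bigl\vert \nabla \sqrt{F}(y) \bigr\vert^2
  \le \frac{1}{8\delta} \Ent_{\mu^y}\bigl(\widetilde{f}^2\bigr).
  \]
\end{lemma}

\begin{proof}
  Since $\mu^y$ has full support, $F > 0$.  Fix $y$ and a unit vector
  $a \in \R^E$, and let $h(\theta, S) = \inprod{a}{\theta} - \int
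  \inprod{a}{\theta} \, d\mu^y$.  Differentiating the density of
  $\mu^y$ gives
  \[
  \partial_a F(y) = \frac{1}{2} \int \widetilde{f}^2 h \, d\mu^y.
  \]
  The function $h$ is $\sqrt{N}$-Lipschitz on $\widetilde{M}$, so
  $\log \int e^{th} \, d\mu^y \le t^2/(2\delta)$ by Propositions
  \ref{T:mixture} and \ref{T:standard}(2).  By the variational formula
  for entropy, for every $t \in \R$,
  \[
  t \int \widetilde{f}^2 h \, d\mu^y
  \le \Ent_{\mu^y}\bigl(\widetilde{f}^2\bigr)
  + F(y) \log \int e^{th} \, d\mu^y
  \le \Ent_{\mu^y}\bigl(\widetilde{f}^2\bigr) + \frac{t^2}{2\delta} F(y).
  \]
  Optimizing in $t$ yields $\bigl(\int \widetilde{f}^2 h \,
  d\mu^y\bigr)^2 \le \frac{2}{\delta} F(y)
  \Ent_{\mu^y}(\widetilde{f}^2)$.  Hence $\abs{\nabla F}^2 \le
  \frac{1}{2\delta} F \Ent_{\mu^y}(\widetilde{f}^2)$, and the claim
  follows because $\vert\nabla \sqrt{F}\vert^2 = \abs{\nabla
    F}^2/(4F)$.
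\end{proof}

\section{The joint law of the determinants}\label{S:determinants}

To use Proposition \ref{T:mixture} we need an LSI for $\nu$, and we
obtain it from one for $\sigma$.  For $e \in E$, let $D_e^2 V(U)$ be
the second derivative at $t = 0$ of $V$ along the curve on which $U_e$
is replaced by $e^{it/N} U_e$ and the other matrices are fixed.
Equivalently, $(D_e^2 V) \circ \Phi = \partial_e^2 \widetilde{V}$,
where $\partial_e = \partial/\partial\theta_e$.

The next result is a version of Pr\'ekopa's theorem with curved
fibers, and its proof is modeled on that of Brascamp and Lieb
\cite{BrLi}.

\begin{prop}\label{T:marginal}
  The function $W$ satisfies $\Hess W \ge -\kappa I$ on $\T^E$.
  Moreover, $\partial_e^2 W \le \max_M D_e^2 V$ for each $e \in E$.
\end{prop}

\begin{proof}
  Fix $\theta, a \in \R^E$.  Let $m$ be the probability measure on $K$
  with density proportional to $e^{-\widetilde{V}(\theta, \cdot)}$,
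  and let $h(S) = \partial_a \widetilde{V}(\theta, S)$.  Then
  \begin{equation}\label{E:second-derivative}
    \partial_a^2 W(\theta) = \int \partial_a^2 \widetilde{V} \, dm - \var_m(h),
  \end{equation}
  which proves the second claim.

  For the first, let $\nabla$ and $\Hess_K$ denote derivatives on $K$,
  and let $L = \Delta - \langle \nabla \widetilde{V}, \nabla \cdot
  \rangle$.  Since $K$ is compact and connected, there is a smooth $u$
  with $-Lu = h - \int h \, dm$.  Then $\var_m(h) = \int (Lu)^2 \, dm
  = \int \inprod{\nabla h}{\nabla u} \, dm$.  Bochner's formula gives
  \[
  \int (Lu)^2 \, dm \ge \int \left(\frac{N}{2}\abs{\nabla u}^2
    + \Hess_K \widetilde{V}(\nabla u, \nabla u)\right) dm,
  \]
  and therefore
  \begin{align*}
    \var_m(h)
    &= 2\int \inprod{\nabla h}{\nabla u} \, dm - \int (Lu)^2 \, dm \\
    &\le \int \left(2\inprod{\nabla h}{\nabla u}
      - \Hess_K \widetilde{V}(\nabla u, \nabla u)
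      - \frac{N}{2}\abs{\nabla u}^2\right) dm.
  \end{align*}
  Because $\widetilde{M}$ is a Riemannian product, the vector $\xi =
  (a, -\nabla u)$ satisfies
  \[
  \Hess \widetilde{V}(\xi, \xi) = \partial_a^2 \widetilde{V}
  - 2\inprod{\nabla h}{\nabla u}
  + \Hess_K \widetilde{V}(\nabla u, \nabla u).
  \]
  Its squared length is $N^{-1}\abs{a}^2 + \abs{\nabla u}^2$.
  Inserting the variance bound in \eqref{E:second-derivative} and
  using \eqref{E:hypothesis}, we get
  \[
  \partial_a^2 W(\theta)
  \ge \int \left(\Hess \widetilde{V}(\xi, \xi)
    + \frac{N}{2}\abs{\nabla u}^2\right) dm
  \ge -\kappa\abs{a}^2 + \delta N \int \abs{\nabla u}^2 \, dm
  \ge -\kappa\abs{a}^2. \qedhere
  \]
\end{proof}

\medskip

The function $\widetilde{V}$ has period $2\pi N$ in each $\theta_e$,
whereas $W$ has period $2\pi$.  This shorter period is what
compensates for the absence of curvature.  Set
\begin{equation}\label{E:alpha}
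  \lambda = \min\Bigl\{\kappa, \ \max_{e \in E} \max_M D_e^2 V\Bigr\},
  \qquad
  \alpha = e^{-\pi^2\lambda/2} - \kappa.
\end{equation}

\begin{cor}\label{T:mixing-measure}
  If $\alpha > 0$, then $\sigma$ satisfies an LSI with constant
  $1/\alpha$, and $\nu$ satisfies an LSI with constant $2 + 1/\alpha$.
\end{cor}

\begin{proof}
  Let $w$ be the function of one variable obtained from $W$ by fixing
  all the other coordinates.  By Proposition \ref{T:marginal}, either
  $w'' \le \lambda$ everywhere or $w'' \ge -\lambda$ everywhere.
  Apply Taylor's formula at a minimum of $w$ in the first case and at
  a maximum in the second.  Every point of the circle is within
  distance $\pi$ of that point, so $\max w - \min w \le
  \pi^2\lambda/2$.  The claim about $\sigma$ now follows from Theorem
  \ref{T:torus} of the appendix.

  The measure $\nu$ is the image of $\sigma \otimes \gamma$ under
  $(\theta, x) \mapsto \theta + x$, and $\gamma$ satisfies an LSI with
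  constant $2$.  To finish, apply Proposition \ref{T:standard}(3) to
  functions of $\theta + x$.
\end{proof}

\section{Logarithmic Sobolev inequalities}\label{S:LSI}

We can now assemble the two parts of the decomposition.

\begin{thm}\label{T:main}
  Let $V$ be a smooth function on $\Unitary{N}^E$ with $\Hess V \ge
  -\kappa N$, where $0 \le \kappa < 1/2$.  Let $\delta = 1/2 -
  \kappa$, and suppose that the number $\alpha$ in \eqref{E:alpha} is
  positive.  Then $\mu_V$ satisfies an LSI with constant
  \[
  \frac{1}{\delta N}\left(1 + \frac{2 + 1/\alpha}{4\delta}\right).
  \]
\end{thm}

\begin{proof}
  Let $f$ and $F$ be as in Lemma \ref{T:variation}.  By
  \eqref{E:mixture}, applied to $f^2 \log f^2$ and to $f^2$,
  \[
  \Ent_{\mu_V}(f^2)
  = \int \Ent_{\mu^y}\bigl(\widetilde{f}^2\bigr) \, d\nu(y) + \Ent_\nu(F).
  \]
  By Corollary \ref{T:mixing-measure} and Lemma \ref{T:variation},
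  \[
  \Ent_\nu(F)
  \le 2\left(2 + \frac{1}{\alpha}\right)
  \int \bigl\vert\nabla\sqrt{F}\bigr\vert^2 \, d\nu
  \le \frac{2 + 1/\alpha}{4\delta}
  \int \Ent_{\mu^y}\bigl(\widetilde{f}^2\bigr) \, d\nu(y).
  \]
  Finally $\vert\nabla\widetilde{f}\vert = \abs{\nabla f} \circ \Phi$,
  so Proposition \ref{T:mixture} gives
  \[
  \int \Ent_{\mu^y}\bigl(\widetilde{f}^2\bigr) \, d\nu(y)
  \le \frac{2}{\delta N}
  \iint \bigl\vert\nabla\widetilde{f}\bigr\vert^2 \, d\mu^y \, d\nu(y)
  = \frac{2}{\delta N} \int \abs{\nabla f}^2 \, d\mu_V. \qedhere
  \]
\end{proof}

\medskip

\begin{cor}\label{T:quarter}
  Let $V$ be a smooth function on $\Unitary{N}^E$.
  \begin{enumerate}
  \item If $\Hess V \ge -N/4$, then $\mu_V$ satisfies an LSI with
    constant $110/N$.
  \item If $\Hess V \ge -\kappa N$ with $0 \le \kappa < 1/2$, and
    $D_e^2 V \le 1/8$ for every $e \in E$, then $\mu_V$ satisfies an
    LSI with constant $30/\bigl(N(1 - 2\kappa)^2\bigr)$.
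  \end{enumerate}
\end{cor}

\begin{proof}
  In (1), take $\kappa = \delta = 1/4$.  Then $\alpha \ge e^{-\pi^2/8}
  - 1/4 > 0.041$, and the constant in Theorem \ref{T:main} is $(12 +
  4/\alpha)/N < 110/N$.

  In (2), $\alpha > e^{-\pi^2/16} - 1/2 > 1/26$.  Since $\delta \le
  1/2$, the constant is at most
  \[
  \frac{1}{N}\left(\frac{1}{\delta} + \frac{7}{\delta^2}\right)
  \le \frac{15}{2N\delta^2} = \frac{30}{N(1 - 2\kappa)^2}. \qedhere
  \]
\end{proof}

\medskip

For $V = 0$, Theorem \ref{T:main} gives the constant $5/N$.  An LSI
implies the Poincar\'e inequality with the same constant, and $f = \Re
\det U_e$ has Haar variance $1/2$ and $\int \abs{\nabla f}^2 = N/2$,
so the constant cannot be less than $1/N$.  The next result shows that
the hypothesis on the Hessian is also sharp up to a numerical factor.

\begin{prop}\label{T:optimality}
  For each $\kappa > 1$ there are $c, n_0 > 0$ with the following
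  property.  For every $N$ and every $E$ with $n = \abs{E} \ge n_0$,
  there is a smooth $V$ on $\Unitary{N}^E$ with $\Hess V \ge -\kappa
  N$ such that every LSI constant of $\mu_V$ is at least $cn/N$.
\end{prop}

\begin{proof}
  Let $A = \{\theta \in \R^E : \sum_e \cos\theta_e = 0\}$, let $r$ be
  the distance to $A$, and let $W_0 = -\kappa r^2/2$.  The function
  $W_0 + \kappa\abs{\theta}^2/2$ is a supremum of affine functions,
  hence convex.  Mollifying $W_0$ gives a smooth periodic $W$ with
  $\Hess W \ge -\kappa I$ and $\abs{W - W_0} \le 1$.  Define $V(U) =
  W\bigl((\arg\det U_e)_{e \in E}\bigr)$.  Along a geodesic of $M$ with
  velocity $X$, the arguments of the determinants move linearly with
  speed at most $\sqrt{N}\abs{X}$.  Thus $\Hess V \ge -\kappa N$.
  Under $\mu_V$ these arguments have a law $\sigma$ with density
  proportional to $e^{-W}$.

  Let $Z_0$ be the average of $e^{\kappa r^2/2}$ over $\T^E$.  For
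  small $\varepsilon > 0$, let the $\theta_e$ be independent with
  density $1 + \varepsilon\cos\theta_e$ relative to the uniform
  measure.  By the law of large numbers, with probability tending to
  $1$ as $n \to \infty$,
  \[
  \sum_e \cos\theta_e \ge (1 - \varepsilon)\frac{\varepsilon n}{2},
  \qquad
  \sum_e \sin^2\theta_e \le (1 + \varepsilon)\frac{n}{2}.
  \]
  Taylor's formula gives $\sum_e \cos\theta_e \le r \bigl(\sum_e
  \sin^2\theta_e\bigr)^{1/2} + r^2/2$, so on this event $r^2 \ge (1 -
  O(\varepsilon))\varepsilon^2 n/2$.  The relative entropy of the
  product law is $n(\varepsilon^2/4 + O(\varepsilon^4))$.  By Jensen's
  inequality,
  \[
  \log Z_0 \ge \bigl(\kappa - 1 - O(\varepsilon)\bigr)
  \frac{\varepsilon^2 n}{4} - o(n) \ge c_0 n
  \]
  for a suitable $\varepsilon$, some $c_0 = c_0(\kappa) > 0$, and all
  large $n$.  Consequently $\sigma\bigl(r^2 \le c_0 n/\kappa\bigr) \le
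  e^{2 - c_0 n/2}$.

  The signed distance $f = r \cdot \operatorname{sign}\bigl(\sum_e
  \cos\theta_e\bigr)$ is $1$-Lipschitz.  Translation by $(\pi, \dots,
  \pi)$ preserves $W$ and changes the sign of $f$, so $f$ has mean
  $0$, and its variance is at least $c_0 n/(2\kappa)$ for large $n$.
  As a function on $M$ it is $\sqrt{N}$-Lipschitz, and Proposition
  \ref{T:standard}(2) completes the proof.
\end{proof}

\section{Lattice Yang--Mills measures}\label{S:YM}

We first check the hypotheses of Corollary \ref{T:quarter} for
potentials built from traces.  A \emph{word} is a function on
$\Unitary{N}^E$ of the form
\[
w(U) = B_0 U_{e_1}^{\epsilon_1} B_1 \dotsm U_{e_\ell}^{\epsilon_\ell} B_\ell,
\]
where $e_i \in E$, $\epsilon_i = \pm 1$, and the $B_i$ are fixed
matrices of operator norm at most $1$.  Let $\ell(w) = \ell$, let
$n_e(w)$ be the number of $i$ with $e_i = e$, and let $q_e(w)$ be the
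sum of the corresponding exponents $\epsilon_i$.  The Hessian bound in
the next lemma is the one used for plaquettes in \cite{SZZ}.

\begin{lemma}\label{T:words}
  Let $V = -N \sum_j \Re(\beta_j \tr w_j)$, where $w_1, \dotsc, w_k$
  are words and $\beta_1, \dotsc, \beta_k$ are complex numbers.  Then
  \[
  \Hess V \ge -N \max_{e \in E} \sum_j \abs{\beta_j} \ell(w_j) n_e(w_j)
  \qquad \text{and} \qquad
  D_e^2 V \le \sum_j \abs{\beta_j} q_e(w_j)^2.
  \]
  Moreover, $\Re \tr w$ is Lipschitz with constant $\bigl(N \sum_e
  n_e(w)^2\bigr)^{1/2}$ for each word $w$.
\end{lemma}

\begin{proof}
  Along the geodesic with velocity $X$, the factor
  $U_{e_i}^{\epsilon_i}$ has first derivative of Hilbert--Schmidt norm
  $\norm{X_{e_i}}_{HS}$, and second derivative of trace norm
  $\norm{X_{e_i}}_{HS}^2$.  By H\"older's inequality for Schatten
  norms,
  \[
  \abs{\frac{d}{dt} \tr w} \le \sqrt{N} \sum_{i=1}^\ell \norm{X_{e_i}}_{HS},
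  \qquad
  \abs{\frac{d^2}{dt^2} \tr w}
  \le \left(\sum_{i=1}^\ell \norm{X_{e_i}}_{HS}\right)^2.
  \]
  By the Cauchy--Schwarz inequality, the first bound gives the
  Lipschitz constant, and the second is at most $\ell \sum_e n_e(w)
  \norm{X_e}_{HS}^2$.  This proves the Hessian estimate.  Finally,
  replacing $U_e$ by $e^{it/N}U_e$ multiplies $\tr w$ by $e^{i q_e(w)
    t/N}$, and $\abs{\tr w} \le N$.  Hence $\abs{D_e^2 (N \tr w)} \le
  q_e(w)^2$.
\end{proof}

\medskip

Now let $d \ge 2$, and let $E$ be a finite set of positively oriented
edges of $\Z^d$.  Fix arbitrary unitary matrices on all other
positively oriented edges, and assign to a reversed edge the inverse
matrix.  For a closed path $\Gamma$, let $U_\Gamma$ be the ordered
product of the matrices along $\Gamma$.  The $\Unitary{N}$ lattice
Yang--Mills measure at 't~Hooft coupling $\beta \in \R$ is $\mu_V$
with
\[
V(U) = -N\beta \sum_p \Re \tr U_p.
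\]
Here $p$ runs over the plaquettes (unit squares) containing an edge of
$E$, each counted once.  This is the normalization of \cite{SZZ}.  We
also allow free boundary conditions, where only the plaquettes with
all four edges in $E$ are kept, and periodic boundary conditions,
where $E$ is the edge set of a discrete torus of side at least $3$.

\begin{thm}\label{T:YM}
  Suppose that $\eta := 1 - 16(d-1)\abs{\beta} > 0$.  Then for every
  $N \ge 1$, every finite volume and each of the boundary conditions
  above, the $\Unitary{N}$ lattice Yang--Mills measure satisfies an
  LSI with constant $30/(\eta^2 N)$.  Every weak limit of these
  measures in infinite volume satisfies the same inequality for smooth
  functions of finitely many edges.
\end{thm}

\begin{proof}
  Each $U_p$ is a word with $\ell \le 4$ and $\abs{q_e} = n_e \le 1$,
  and each edge lies in at most $2(d-1)$ plaquettes.  By Lemma
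  \ref{T:words}, $\Hess V \ge -\kappa N$ with $\kappa =
  8(d-1)\abs{\beta} < 1/2$, and $D_e^2 V \le 2(d-1)\abs{\beta} < 1/8$.
  Since $1 - 2\kappa = \eta$, the first claim is Corollary
  \ref{T:quarter}(2).  For a smooth function of finitely many edges,
  both sides of the LSI are continuous under weak convergence, which
  gives the second.
\end{proof}

\medskip

The argument is not special to plaquettes.  A closed path $\Gamma$ of
length $\abs{\Gamma}$ in $\Z^d$ defines an integer circulation.  This
is a sum of consistently oriented simple cycles, each of length at
least $4$, so $\abs{q_e} \le \abs{\Gamma}/4$ and $q_e^2 \le
\abs{\Gamma} n_e/4$.  Corollary \ref{T:quarter}(2) therefore applies
to every finite action $-N \sum_\Gamma \beta_\Gamma \Re \tr U_\Gamma$
for which $\max_e \sum_\Gamma \abs{\beta_\Gamma} \abs{\Gamma}
n_e(U_\Gamma) < 1/2$.

The Langevin dynamics of $\mu_V$ is the diffusion on $M$ with
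generator $\Delta - \inprod{\nabla V}{\nabla \cdot}$.  Let $P_t$ be
its semigroup, and let $p_t(U, \cdot)$ be the density with respect to
$\mu_V$ of its law at time $t$ when it is started from $U$.

\begin{cor}\label{T:YM-consequences}
  Let $\mu_V$ be one of the finite volume measures in Theorem
  \ref{T:YM}.
  \begin{enumerate}
  \item Let $\Gamma$ be a closed path which meets $E$ and traverses
    each $e \in E$ exactly $n_e$ times, and let $\mathcal{W}_\Gamma =
    N^{-1} \Re \tr U_\Gamma$.  Then for each $t > 0$,
    \[
    \Prob\bigl[\abs{\mathcal{W}_\Gamma - \E \mathcal{W}_\Gamma} \ge t\bigr]
    \le 2\exp\left[-\frac{\eta^2 N^2 t^2}{60 \sum_e n_e^2}\right].
    \]
  \item For every initial configuration $U$ and every $t \ge 1/N$,
    \[
    \Ent_{\mu_V}\bigl(p_t(U, \cdot)\bigr)
    \le 4N^2\abs{E} \exp\left[-\frac{\eta^2 (Nt - 1)}{15}\right].
    \]
  \end{enumerate}
\end{cor}

\begin{proof}
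  By Lemma \ref{T:words}, $\mathcal{W}_\Gamma$ is Lipschitz with
  constant $(N^{-1}\sum_e n_e^2)^{1/2}$.  Part (1) follows from
  Proposition \ref{T:standard}(2) and Markov's inequality.

  For (2) we use Wang's logarithmic Harnack inequality \cite{Wang}
  (see also \cite[Section 5.6]{BGL}): if $\Ric + \Hess V \ge -k$ with
  $k > 0$, then for positive $h$,
  \[
  P_s(\log h)(U) \le \log P_s h(U')
  + \frac{k \operatorname{dist}(U, U')^2}{2(1 - e^{-2ks})}.
  \]
  Here we may take $k = N/2$, and the squared diameter of $M$ is
  $\pi^2 N \abs{E}$.  Take $s = 1/N$ and $h = p_s(U, \cdot)$, and
  integrate over $U'$ with respect to $\mu_V$.  The logarithmic term
  has nonpositive integral by Jensen's inequality, so
  \[
  \Ent_{\mu_V}\bigl(p_{1/N}(U, \cdot)\bigr)
  \le \frac{\pi^2 N^2 \abs{E}}{4(1 - e^{-1})} \le 4N^2\abs{E}.
  \]
  An LSI with constant $C$ makes entropy decay along $P_t$ at the
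  exponential rate $2/C$ \cite[Section 5.2]{BGL}, and here $2/C =
  \eta^2 N/15$.
\end{proof}

\medskip

By Pinsker's inequality, the dynamics thus mixes in total variation in
time $O\bigl(\eta^{-2} N^{-1} \log(2N\abs{E})\bigr)$ from every
starting point.

\section{Other groups}\label{S:other_groups}

Sections \ref{S:decomposition}--\ref{S:LSI} used only that $M$ is a
twisted product of short circles with a positively curved manifold.
In general, let $K$ be a compact connected Riemannian manifold with
$\Ric \ge \rho > 0$, and let $T_1, \dotsc, T_m$ be commuting
isometries of $K$.  Give $\R^m \times K$ the product metric in which
$(a, X)$ has squared length $R^2\abs{a}^2 + \abs{X}^2$.  Let $M$ be
its quotient by the group generated by the maps $(\theta, S) \mapsto
(\theta + 2\pi \mathbf{e}_j, T_j S)$, where $\mathbf{e}_1, \dotsc,
\mathbf{e}_m$ is the standard basis.

\begin{thm}\label{T:general}
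  Let $V$ be a smooth function on $M$ with $\Hess V \ge -k$, where $0
  \le k < \rho$, and let $\widetilde{V}$ be its lift to $\R^m \times
  K$.  Let $\lambda = \min\{kR^2, \max_j \max \partial_j^2
  \widetilde{V}\}$, and suppose that $\alpha := e^{-\pi^2\lambda/2} -
  kR^2 > 0$.  Then the probability measure on $M$ with density
  proportional to $e^{-V}$ satisfies an LSI with constant
  \[
  \frac{1}{\rho - k}\left[1 + \frac{\rho}{\rho - k}
    \left(1 + \frac{\rho R^2}{\alpha}\right)\right].
  \]
\end{thm}

\begin{proof}
  Lemma \ref{T:covering} holds for the quotient map, with Riemannian
  volume in place of Haar measure, because the $T_j$ preserve volume.
  Let $s = \rho R^2$, and take $\gamma$ to have covariance $s^{-1}I$.
  As in Proposition \ref{T:mixture}, each $\mu^y$ satisfies an LSI
  with constant $1/(\rho - k)$.  In Lemma \ref{T:variation}, the
  function $h$ is now $R^{-1}$-Lipschitz and $\partial_a F = s \int
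  \widetilde{f}^2 h \, d\mu^y$, so that
  \[
  \bigl\vert\nabla\sqrt{F}\bigr\vert^2
  \le \frac{s^2}{2R^2(\rho - k)} \Ent_{\mu^y}\bigl(\widetilde{f}^2\bigr).
  \]
  The proof of Proposition \ref{T:marginal} gives $\Hess W \ge -kR^2
  I$ and $\partial_j^2 W \le \max \partial_j^2 \widetilde{V}$.  As in
  Corollary \ref{T:mixing-measure}, $\nu$ then satisfies an LSI with
  constant $1/s + 1/\alpha$.  Inserting these bounds in the proof of
  Theorem \ref{T:main} gives the result.
\end{proof}

\medskip

Theorem \ref{T:main} is the case $\rho = N/2$, $R^2 = 1/N$.  Further
factors of positive Ricci curvature, such as $\SUnitary{N}$,
$\SOrthogonal{N}$ for $N \ge 3$, or spheres carrying matter fields,
can be included in $K$.  For $p, q \ge 2$, the theorem also covers
powers of the group $\mathbb{S}(\Unitary{p} \times \Unitary{q})$.  In
that case one uses the covering $(\theta, S, S') \mapsto
(e^{i\theta/p}S, e^{-i\theta/q}S')$ by $\R \times \SUnitary{p} \times
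\SUnitary{q}$, for which $R^2 = 1/p + 1/q$ and $\rho = \min\{p,
q\}/2$.

\section*{Appendix: semiconvex potentials on the torus}

Here we prove the inequality used in Corollary \ref{T:mixing-measure}.
The torus is flat, so the positivity has to come from the term in
Bochner's formula which is usually discarded.  Estimating that term
one coordinate at a time is a known device for spin systems; see
Ledoux \cite{Ledoux}.

\begin{thm}\label{T:torus}
  Let $d\sigma = e^{-W} d\theta$ be a probability measure on $\T^E$,
  where $W$ is smooth and $\Hess W \ge -\kappa I$.  Suppose that $W$
  oscillates by at most $b$ as a function of any one coordinate when
  the others are fixed.  If $\alpha = e^{-b} - \kappa > 0$, then
  $\sigma$ satisfies an LSI with constant $1/\alpha$.
\end{thm}

The case of constant $w$ in the following lemma is the inequality
behind the proof by \'Emery and Yukich \cite{EmYu} of the LSI on the
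circle.

\begin{lemma}\label{T:circle}
  Let $\varphi$ and $w$ be smooth functions on $\R/2\pi\Z$ with $\max
  w - \min w \le b$.  Then
  \[
  \int (\varphi'')^2 e^{\varphi - w} \, dt
  \ge e^{-b} \int (\varphi')^2 e^{\varphi - w} \, dt.
  \]
\end{lemma}

\begin{proof}
  Bounding $e^{-w}$ by its minimum on the left and by its maximum on
  the right reduces the claim to the case $w = 0$, $b = 0$.  With $u =
  e^{\varphi/2}$,
  \[
  (\varphi')^2 e^\varphi = 4(u')^2,
  \qquad
  (\varphi'')^2 e^\varphi = 4\left(u'' - \frac{(u')^2}{u}\right)^2.
  \]
  Integrating the derivative of $(u')^3/u$ over the circle gives $3
  \int (u')^2 u''/u = \int (u')^4/u^2$.  Therefore
  \[
  \int \left(u'' - \frac{(u')^2}{u}\right)^2 dt
  = \int (u'')^2 \, dt + \frac{1}{3}\int \frac{(u')^4}{u^2} \, dt
  \ge \int (u')^2 \, dt,
  \]
  by Wirtinger's inequality for the function $u'$, which has mean $0$.
\end{proof}

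\medskip

\begin{proof}[Proof of Theorem \ref{T:torus}]
  Let $\varphi$ be a smooth function on $\T^E$.  Applying Lemma
  \ref{T:circle} in the variable $\theta_e$ and integrating over the
  other variables gives $\int (\partial_e^2\varphi)^2 e^\varphi \,
  d\sigma \ge e^{-b} \int (\partial_e\varphi)^2 e^\varphi \, d\sigma$.
  Summing over $e$ and using the bound on $\Hess W$, we obtain
  \begin{equation}\label{E:integrated}
    \int \Bigl(\norm{\Hess\varphi}_{HS}^2
    + \Hess W(\nabla\varphi, \nabla\varphi)\Bigr) e^\varphi \, d\sigma
    \ge \alpha \int \abs{\nabla\varphi}^2 e^\varphi \, d\sigma.
  \end{equation}

  This is the integrated form of the criterion of \cite{BaEm}, and we
  recall how it yields the LSI.  Let $h$ be smooth and positive, and
  let $h_t = e^{\varphi_t}$ solve $\partial_t h_t = \Delta h_t -
  \inprod{\nabla W}{\nabla h_t}$ with $h_0 = h$.  Put $I(t) = \int
  \abs{\nabla\varphi_t}^2 h_t \, d\sigma$.  Integration by parts and
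  Bochner's formula \cite[Section 5.7]{BGL} give $\frac{d}{dt}
  \Ent_\sigma(h_t) = -I(t)$ and
  \[
  I'(t) = -2\int \Bigl(\norm{\Hess\varphi_t}_{HS}^2
  + \Hess W(\nabla\varphi_t, \nabla\varphi_t)\Bigr) h_t \, d\sigma.
  \]
  By \eqref{E:integrated}, $I(t) \le e^{-2\alpha t} I(0)$.  Since
  $h_t$ converges uniformly to a constant,
  \[
  \Ent_\sigma(h) = \int_0^\infty I(t) \, dt \le \frac{I(0)}{2\alpha}
  = \frac{2}{\alpha} \int \bigl\vert\nabla\sqrt{h}\bigr\vert^2 \, d\sigma.
  \]
  Take $h = f^2 + \varepsilon$, for which $\vert\nabla\sqrt{h}\vert
  \le \abs{\nabla f}$, and let $\varepsilon \to 0$.
\end{proof}

\end{document}
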